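\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\def\d{\mathrm{d}}
\def\D{\mathrm{D}}
\def\p{\partial}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\m{\mathfrak{m}}
\def\T{\mathsf{T}}
\def\Id{\mathrm{Id}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Bifurcation of solutions to the Dirichlet problem\\ for the integrable systems of Jacobi and Neumann}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

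\begin{abstract}
Solutions of a Hamiltonian Dirichlet problem bifurcate like the critical points of a function. Catastrophe theory says which functions to expect in a generic system, but not which ones occur in a given integrable system. We determine the function, up to stable equivalence, for every solution in two classical systems: Jacobi's geodesic flow on an ellipsoid and C.~Neumann's motion on a sphere in a quadratic potential. The dimension, the coefficients, the end points and the time are arbitrary. We show that (i) the function is a sum, in separate variables, of germs $y_1|y|^2$, $\pm|y|^4$ and $0$, selected by an explicit rule; (ii) the only simple singularities are therefore $A_2$, $A_3$, $D_4^+$ and $E_6$; and (iii) on each $n$-dimensional ellipsoid with distinct axes, every sum of cubes and signed fourth powers in at most $n-1$ variables occurs. For example, the exponential map at each general point has infinitely many singularities $E_6$ if $n=3$, and infinitely many exceptional unimodal singularities $U_{12}$ if $n=4$.
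\end{abstract}

\section{Introduction}

Consider a particle on the sphere $x_0^2+x_1^2+x_2^2=1$ in the potential $\frac12(x_1^2+4x_2^2)$, together with the Dirichlet problem
\begin{equation}\label{eq:bvp}
x(0)=p,\qquad x(\tau)=q
\end{equation}
for $p=q=(1,0,0)$ and $\tau=\pi$. The particle at rest is a solution. In the coordinates $x=(x_1,x_2)$ the Lagrangian is
\[
\tfrac12\big(|\dot x|^2-x_1^2-4x_2^2\big)+\tfrac12\langle x,\dot x\rangle^2
\]
up to terms of order six. The linearised problem has the solutions $(y_1\sin t,\,y_2\sin 2t)$, and the reduced action begins with
\[
\frac12\int_0^\pi\Big(\tfrac12y_1^2\sin2t+y_2^2\sin4t\Big)^2\d t=\frac{\pi}{16}\big(y_1^4+4y_2^4\big).
\]
This singularity belongs to Arnold's family $X_9$, which has the normal form $y_1^4+a\,y_1^2y_2^2+y_2^4$. The two modes are coupled in the equations of motion, and yet the modulus $a$ is zero. We will show that such a decoupling takes place, to all orders, at every solution of \eqref{eq:bvp} for this system and for geodesics on ellipsoids, in every dimension.

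McLachlan and Offen \cite{MO1} relate problems such as \eqref{eq:bvp} to critical points of a generating function, and hence to catastrophe theory. They show that complete integrability can produce a bifurcation which is not generic, the periodic pitchfork, and they close by pointing to the search for exotic bifurcations in physical examples. Two questions arise for any particular integrable system. Which singularities are possible, and which of them occur? Transversality arguments cannot decide this, because the system may not be perturbed.

For geodesics on an ellipsoid these questions go back to Jacobi \cite{Jacobi}, who stated that the first conjugate locus of a non-umbilic point on a two-dimensional ellipsoid has four cusps. Itoh and Kiyohara proved this \cite{IK1}, and Sinclair \cite{Sinclair} found the same picture numerically for later conjugate loci. The closest earlier work in higher dimensions is \cite{IK3}. For a general point of an $n$-dimensional ellipsoid with distinct axes, Itoh and Kiyohara show there that the first conjugate locus has only cuspidal edges and $D_4^+$ points. They obtain the same for the first $n-1$ conjugate loci if the ellipsoid is close to a sphere. Their method uses inequalities for Abelian integrals and also applies to certain Liouville manifolds, which we do not treat.

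All the singularities found in these works are generic ones. We will see that this changes along longer geodesics as soon as $n\ge3$. The following table lists the first few singularities that occur on every ellipsoid with distinct axes.

\begin{center}
\begin{tabular}{|c|l|c|c|}
\hline
class & germ & parameters needed generically & occurs for\\
\hline\hline
$A_2$ & $y_1^3$ & 1 & $n\ge2$\\
$A_3$ & $\pm y_1^4$ & 2 & $n\ge2$\\
$D_4^+$ & $y_1^3+y_2^3$ & 3 & $n\ge3$\\
\hline
$E_6$ & $y_1^3\pm y_2^4$ & 5 & $n\ge3$\\
$X_9$ & $\pm y_1^4\pm y_2^4$ & 7 & $n\ge3$\\
$P_8$ & $y_1^3+y_2^3+y_3^3$ & 6 & $n\ge4$\\
$U_{12}$ & $y_1^3+y_2^3\pm y_3^4$ & 10 & $n\ge4$\\
\hline
\end{tabular}
\end{center}

In contrast, four of Thom's seven catastrophes never occur on any ellipsoid: the swallowtail, the butterfly, and the elliptic and parabolic umbilics.

The classification does not use the solution of the equations by quadratures. It rests on the following steps.
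\begin{itemize}
\item The variational equation splits into scalar Sturm--Liouville equations, one for each eigenvalue of a conserved symmetric operator $L$. A solution is degenerate when an eigenvalue of $L$ meets a Dirichlet eigenvalue.
\item Suppose that this happens, and vary the initial velocity along the corresponding eigenvector. The Dirichlet eigenvalue then moves with exactly $-\frac12$ times the velocity of the eigenvalue of $L$. The other Dirichlet eigenvalues are stationary.
\item In suitable coordinates this identifies the derivative of the shooting map with the Hessian of an explicit polynomial, up to errors which do not change the singularity.
\end{itemize}

Several ingredients are classical. The operator $L$ is a form of the isospectral matrices of Moser \cite{Moser}, which express Chasles' theorem on confocal quadrics. The link between the two systems is due to Kn\"orrer \cite{Knoerrer}. The splitting of Jacobi fields on ellipsoids along a parallel frame appears in \cite[Prop.~5.1]{IK2}. Our use of products of eigenfunctions follows inverse spectral theory \cite{PT}. A related decoupling of low-order derivatives is known at critical points of solutions of the Euler--Poisson--Darboux equations \cite{KMM,KKS}.

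Section \ref{sec:split} recalls the generating function of a Dirichlet problem and gives a criterion for it to split into a sum. In section \ref{sec:systems} we apply the criterion and obtain the following results.
\begin{itemize}
\item We give a normal form at every solution of \eqref{eq:bvp} for both systems (theorem \ref{thm:main}). Repeated axes, umbilic points and non-isolated solutions are included.
\item We deduce which bifurcations are impossible (corollaries \ref{cor:simple} and \ref{cor:BP}).
\item We determine exactly which singularities occur on an ellipsoid with distinct axes at initial points with distinct principal curvatures (theorem \ref{thm:real}).
\end{itemize}

\section{Shooting maps and catastrophe theory}\label{sec:split}

Consider a Hamiltonian of the form kinetic plus potential energy on a compact $n$-dimensional Riemannian manifold $X$. All data are real analytic. Fix $p\in X$ and $\tau>0$, and let $x_v$ be the motion with $x_v(0)=p$ and $\dot x_v(0)=v$. The \emph{shooting map} is $f(v)=x_v(\tau)$. A solution of \eqref{eq:bvp} is a vector $v_0\in T_pX$ with $f(v_0)=q$.

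We use Riemannian normal coordinates centred at $q$, so that $f(v_0)=0$. Let $\xi(v)$ be the final momentum and $\mathcal A(v)$ the action of $x_v$. The first variation formula reads $\d\mathcal A=\xi\cdot\d f$. Choose $c\in\R$ such that $\omega=\xi-\xi(v_0)+cf$ is a coordinate system near $v_0$. We will check in our applications that every large $c$ has this property. Put
\begin{equation}\label{eq:gen}
g=\mathcal A-\mathcal A(v_0)-\xi\cdot f-\tfrac c2|f|^2,\qquad\text{so that}\qquad \d g=-f\cdot\d\omega .
\end{equation}
The solutions with a nearby end point $q'\in\R^n$ are the critical points of $g+q'\cdot\omega$. Up to a function of $q'$, this is a generating family of the Lagrangian submanifold parametrised by $(f,\xi)$.

Two function germs are \emph{stably equivalent} if they agree after adding constants and non-degenerate quadratic forms in new variables, and changing coordinates. Any two generating families of a Lagrangian germ are stably equivalent \cite[\S19]{AGV}. The following notion, which is that of \cite{MO1,MO2}, is therefore independent of our choices.

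\begin{definition}[type of a solution]
The type of the solution $v_0$ is the stable equivalence class of the germ of $g$ at $v_0$.
\end{definition}

The next theorem reads off the type from the derivative of $f$. It does not require the critical point to be isolated.

\begin{theorem}[splitting criterion]\label{thm:split}
Divide the coordinates $y$ of $\R^n$ into groups $y^\lambda$. Let $P=\sum_\lambda P_\lambda(y^\lambda)$, where each $P_\lambda$ is zero or a homogeneous polynomial of degree at least two. Let $f$ (with values in $\R^n$), $g$ and $\eta_\lambda$ (with values in $\R$) be analytic germs vanishing at $0$. Assume that
\begin{equation}\label{eq:hyp}
\D f=C\,\diag\big(\Hess P_\lambda-\eta_\lambda\Id\big),\qquad
\d\eta_\lambda=\theta_\lambda\,\D f,\qquad
\nabla g=-Mf
\end{equation}
for analytic matrices $C,M$ and analytic row vectors $\theta_\lambda$. If $M(0)C(0)$ is positive definite, then $g=-P$ after an analytic change of coordinates fixing $0$.
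\end{theorem}

\begin{proof}
Let $\mathcal O$ be the ring of analytic germs, $\m$ its maximal ideal and $J$ the ideal generated by the partial derivatives of $P$. Let $\mathcal E=\sum y_i\p_i$. Suppose that an ideal $\mathcal I$ is generated by homogeneous polynomials. Krull's intersection theorem gives $\mathcal I=\bigcap_k(\mathcal I+\m^k)$, so a germ lies in $\mathcal I$ if and only if all its homogeneous parts do. Hence
\begin{equation}\label{eq:euler}
u\in\m,\quad \mathcal Eu\in\mathcal I\qquad\Longrightarrow\qquad u\in\mathcal I.
\end{equation}
This applies to $J+\m^k$ and to $\m J$.

The first equation in \eqref{eq:hyp} gives
\begin{equation}\label{eq:Ef}
\mathcal Ef=C\big(\mathcal E\nabla P-(\eta_\lambda y^\lambda)_\lambda\big),
\end{equation}
and the components of $\mathcal E\nabla P$ lie in $J$. Suppose that all $\eta_\lambda$ lie in $J+\m^k$, as they do for $k=1$. Then $\mathcal E\eta_\lambda=\theta_\lambda\mathcal Ef\in J+\m^{k+1}$, so $\eta_\lambda\in J+\m^{k+1}$ by \eqref{eq:euler}. By induction and Krull's theorem, $\eta_\lambda\in J$.

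Now \eqref{eq:Ef} shows that the components of $\mathcal E(f-C(0)\nabla P)$ lie in $\m J$. By \eqref{eq:euler}, so do those of $f-C(0)\nabla P$. Therefore
\[
-\nabla g=K\nabla P\qquad\text{with $K$ analytic and }K(0)=M(0)C(0).
\]

We finish with the standard homotopy method. Let $G_s=(1-s)P-sg$ for $s\in[0,1]$. Then $\nabla G_s=K_s\nabla P$, where $K_s=(1-s)\Id+sK$ is invertible near $y=0$ for all $s$. Since $\mathcal E(g+P)\in\m J$, we have $g+P=Z\cdot\nabla P$ for an analytic vector field $Z$ with $Z(0)=0$. The vector field $Z_s=(K_s^\T)^{-1}Z$ vanishes at $0$ and satisfies $Z_s\cdot\nabla G_s=-\p_sG_s$. Its flow $\Phi_s$ exists near $0$ for $s\in[0,1]$, and $G_s\circ\Phi_s=P$. Take $s=1$.
\end{proof}

\section{Dirichlet problems for the systems of Jacobi and Neumann}\label{sec:systems}

\subsection{Application of the splitting criterion}

\subsubsection{Statement of the classification}

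Let $A$ be a symmetric operator on $\R^{n+1}$. \emph{Jacobi's system} is the geodesic flow on the ellipsoid $X=\{\langle Ax,x\rangle=1\}$, with $A$ positive definite. Here we assume $v\neq0$, since the constant solution is non-degenerate. \emph{Neumann's system} is the motion on the unit sphere $X$ in the potential $\frac12\langle Ax,x\rangle$.

In both cases let $S$ be the symmetric operator on $T_xX$ with $\langle SV,W\rangle=\langle AV,W\rangle$. On the ellipsoid, $S$ is a multiple of the shape operator. Along a motion $x(t)$, and for a tangent vector $V$ at $x(t)$, we put $h=\langle A\dot x,\dot x\rangle$ and use the following notation.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & $w$ & $\phi_V$ & $\alpha$ & $\nu$ & $\kappa(z)$\\
\hline\hline
Jacobi & $S\dot x/\sqrt h$ & $\langle A\dot x,V\rangle/h$ & $0$ & $h/|Ax|^2$ & $z$\\
Neumann & $\dot x$ & $\langle\dot x,V\rangle$ & $|\dot x|^2-\langle Ax,x\rangle$ & $1$ & $1$\\
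\hline
\end{tabular}
\end{center}

Note that $\nu>0$. Define the operator $L=S-ww^\T$ on $T_xX$, and consider the scalar equation
\begin{equation}\label{eq:SL}
\ddot\psi+Q\psi=0,\qquad Q=\alpha(t)+z\,\nu(t),
\end{equation}
with parameter $z\in\R$. Let $\psi_z$ and $\chi_z$ be its solutions with initial data $(\psi,\dot\psi)=(0,1)$ and $(1,0)$, respectively. For the motion $x_v$ we write $L_v$ for $L$ at $t=0$, and
\[
\Delta(v,z)=\psi_z(\tau).
\]
Unless a time is indicated, $S$ and $w$ are taken at $t=0$.

\begin{definition}[resonant eigenvalue]
An eigenvalue $\lambda$ of $L_{v_0}$ is resonant if $\Delta(v_0,\lambda)=0$.
\end{definition}

\begin{theorem}[classification theorem]\label{thm:main}
Let $v_0$ be a solution of \eqref{eq:bvp} for Jacobi's or Neumann's system. Consider the rational function
\[
m(z)=\frac{\det(z-L_{v_0})}{\det(z-S)}.
\]
For an eigenvalue $\lambda$ of $L_{v_0}$ of multiplicity $d$, define a polynomial in $y\in\R^d$ by
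\[
g_\lambda(y)=\begin{cases}
y_1|y|^2&\text{if $\lambda$ is a zero of $m$,}\\
0&\text{if $\lambda$ is a pole of $m$,}\\
\sgn(m(\lambda))\,|y|^4&\text{otherwise.}
\end{cases}
\]
Then the type of $v_0$ is $\sum_\lambda g_\lambda(y^\lambda)$, where the sum is over the resonant eigenvalues and the $y^\lambda$ are separate groups of variables.
\end{theorem}

We prove three lemmas and then verify \eqref{eq:hyp}. If a function $F(v,z)$ is analytic near $\{v_0\}\times\operatorname{spec}L_{v_0}$, we write $F(L_v)$ for the operator obtained by substituting $z=L_v$. By Cauchy's formula it is analytic in $v$.

\subsubsection{The variational equation}

For $e\in T_pX$ let $V$ be the parallel field along $x_v$ with $V(0)=e$, and write $\phi_e=\phi_V$. The linear forms $\ell_0(e)=\phi_e(0)$ and $\ell_1(e)=\dot\phi_e(0)$ depend analytically on $v$. We denote the derivative with respect to $v$ in the direction $e$ by $\delta$, and put
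\[
\mathcal Du=2\nu\dot u+\dot\nu u .
\]

\begin{lemma}\label{lem:var}
Let $L_ve=be$. Then $\delta x=\psi_bV$, the function $\phi_e$ solves \eqref{eq:SL} with $z=b$, and for every fixed $z$
\begin{equation}\label{eq:dQ}
\delta Q=\kappa(z)\,\mathcal D(\phi_e\psi_b).
\end{equation}
In particular $\D f(v)=\mathcal P_v\,\Delta(L_v)$, where $\mathcal P_v$ is parallel transport along $x_v$ from time $0$ to $\tau$.
\end{lemma}

\begin{proof}
The variational equation is $\nabla_t^2\delta x+\mathcal R\,\delta x=0$, where $\mathcal R$ is the sum of the curvature operator $R(\cdot,\dot x)\dot x$ and the Hessian of the potential. In each case we first show that $L$ is parallel and that $\mathcal R=\alpha+\nu L$. This gives $\delta x=\psi_bV$. Below, $V$ and $W$ are parallel fields. When $V(0)=e$ we abbreviate $\phi=\phi_e$ and $\psi=\psi_b$.

\emph{Jacobi's system.} Let $N=Ax$. Then $\ddot x=-\nu N$ and $\dot V=-\nu\phi_VN$. The field $\hat V=V-\phi_V\dot x$ therefore satisfies
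\[
\tfrac{\d}{\d t}\hat V=-\dot\phi_V\,\dot x,\qquad\langle A\dot x,\hat V\rangle=0.
\]
It follows that $\langle LV,W\rangle=\langle AV,W\rangle-h\phi_V\phi_W=\langle A\hat V,\hat W\rangle$ is constant. The second fundamental form is $\langle A\,\cdot,\cdot\rangle/|N|$, so the Gauss equation gives $\mathcal R=\nu L$.

Differentiating $\langle A\dot x,\hat V\rangle=0$ gives $\langle A\hat V,N\rangle=-|N|^2\dot\phi_V$. The tangential part of $A\hat V$ is $LV$. For $V(0)=e$ we obtain
\[
A\hat V=bV-\dot\phi N .
\]
The derivative of this identity is $-\dot\phi A\dot x=-b\nu\phi N-\ddot\phi N-\dot\phi A\dot x$. Hence $\ddot\phi+b\nu\phi=0$.

Put $\gamma=\langle A\dot x,N\rangle/|N|^2$. Then
\begin{equation}\label{eq:gamma}
\tfrac{\d}{\d t}|N|^2=2\gamma|N|^2,\qquad\dot h=-2\gamma h,\qquad\dot\nu=-4\gamma\nu,
\end{equation}
and $\langle AV,N\rangle=|N|^2(\gamma\phi-\dot\phi)$. From $\delta x=\psi V$ and $\delta\dot x=\dot\psi V-\nu\phi\psi N$ we find
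\[
\frac{\delta\nu}{\nu}=\frac{\delta h}{h}-\frac{\delta|N|^2}{|N|^2}
=\big(2\phi\dot\psi-2\gamma\phi\psi\big)-2\psi\big(\gamma\phi-\dot\phi\big).
\]
Thus $\delta\nu=\mathcal D(\phi\psi)$, which is \eqref{eq:dQ}.

\emph{Neumann's system.} Here $\ddot x=-Ax-\alpha x$, $\dot V=-\phi_Vx$ and $\dot\phi_V=-\langle Ax,V\rangle$. Hence $\langle LV,W\rangle=\langle AV,W\rangle-\phi_V\phi_W$ is constant. Moreover,
\[
\mathcal R=\big(|\dot x|^2-\dot x\dot x^\T\big)+\big(S(t)-\langle Ax,x\rangle\big)=\alpha+L .
\]
For $V(0)=e$ we have $\langle A\dot x,V\rangle=(b+|\dot x|^2)\phi$, so
\[
\ddot\phi=-\langle A\dot x,V\rangle+\langle Ax,x\rangle\phi=-(\alpha+b)\phi .
\]
Finally, $\delta\alpha=2\langle\dot x,\delta\dot x\rangle-2\langle Ax,\delta x\rangle=2\phi\dot\psi+2\dot\phi\psi=\mathcal D(\phi\psi)$.
\end{proof}

We also need the variation of the eigenvalues of $L_v$. In Jacobi's system $\delta w=L_ve/\sqrt h$, and in Neumann's system $\delta w=e$, for any $e$. Let $\Pi_v$ be the spectral projection onto a group of eigenvalues which is separated from the others. Then $\delta\tr(L_v\Pi_v)=\tr(\Pi_v\,\delta L_v)=-2\langle w,\Pi_v\delta w\rangle$. In both systems this says
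\begin{equation}\label{eq:trace}
\d\tr(L_v\Pi_v)=-2\,\ell_0\circ\kappa(L_v)\Pi_v .
\end{equation}

\subsubsection{Motion of the Dirichlet eigenvalues}

For any variation $\delta Q$ of the coefficient in \eqref{eq:SL}, differentiation in $t$ shows that
\begin{equation}\label{eq:green}
\big(\dot\psi_z\,\delta\psi_z-\psi_z\,\delta\dot\psi_z\big)(t)=\int_0^t\delta Q\,\psi_z^2 .
\end{equation}
Let $\lambda$ be resonant. Varying $z$ gives
\begin{equation}\label{eq:sturm}
\dot\psi_\lambda(\tau)\,\p_z\Delta(v_0,\lambda)=\int_0^\tau\nu\psi_\lambda^2>0 .
\end{equation}
Near $(v_0,\lambda)$ the zero set of $\Delta$ is therefore an analytic graph $z=\zeta_\lambda(v)$. Let $\Pi_v$ be the spectral projection onto the eigenvalues of $L_v$ near $\lambda$, and put
\begin{equation}\label{eq:eta}
\eta_\lambda(v)=\zeta_\lambda(v)-\lambda+\tfrac12\tr\big((L_v-\lambda)\Pi_v\big).
\end{equation}
Then $\eta_\lambda(v_0)=0$. The next lemma is the main step of the proof.

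\begin{lemma}\label{lem:eta}
Near $v_0$ there is an analytic row vector $\theta_\lambda$ with $\d\eta_\lambda=\theta_\lambda\,\D f$.
\end{lemma}

\begin{proof}
Write $\zeta=\zeta_\lambda(v)$. All integrals are over $[0,\tau]$. Suppose that $\Delta(v,z)=0$, and let $\phi$ be any solution of \eqref{eq:SL} with parameter $z$. We claim that
\begin{equation}\label{eq:key}
\int\psi_\zeta^2\,\mathcal D(\phi\psi_z)=
\begin{cases}
-\phi(0)\int\nu\psi_\zeta^2&\text{if }z=\zeta,\\
0&\text{if }z\ne\zeta.
\end{cases}
\end{equation}
For $z=\zeta$ the Wronskian $\phi\dot\psi_\zeta-\dot\phi\psi_\zeta$ equals $\phi(0)$. Hence
\[
\tfrac{\d}{\d t}\big(\nu\phi\psi_\zeta^3\big)=\psi_\zeta^2\,\mathcal D(\phi\psi_\zeta)+\phi(0)\,\nu\psi_\zeta^2,
\]
and integration proves the first case.

For the second case let $\mathcal D_0=\frac12\p_t^3+2\alpha\p_t+\dot\alpha$. A product of two solutions of \eqref{eq:SL} is annihilated by $\mathcal D_0+z\mathcal D$. At both ends of the interval, $u_1=\psi_\zeta^2$ vanishes to second order and $u_2=\phi\psi_z$ vanishes. We can thus integrate by parts without boundary terms:
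\[
z\int u_1\mathcal Du_2=-\int u_1\mathcal D_0u_2=\int u_2\mathcal D_0u_1=-\zeta\int u_2\mathcal Du_1=\zeta\int u_1\mathcal Du_2 .
\]
This proves \eqref{eq:key}.

Now define, for all $z$, the analytic functions
\[
F_0(v,z)=-\kappa(\zeta)\frac{\int\psi_\zeta^2\,\mathcal D(\chi_z\psi_z)}{\int\nu\psi_\zeta^2},\qquad
F_1(v,z)=-\kappa(\zeta)\frac{\int\psi_\zeta^2\,\mathcal D(\psi_z^2)}{\int\nu\psi_\zeta^2}.
\]
By \eqref{eq:green}, $\delta\zeta=-\int\delta Q\,\psi_\zeta^2\big/\int\nu\psi_\zeta^2$, where $\delta Q$ is taken at the fixed parameter $\zeta$. If $L_ve=be$, then lemma \ref{lem:var} gives $\phi_e=\ell_0(e)\chi_b+\ell_1(e)\psi_b$ and
\[
\d\zeta(e)=\ell_0(e)F_0(v,b)+\ell_1(e)F_1(v,b).
\]
The eigenvectors of $L_v$ span $T_pX$. Together with \eqref{eq:trace} this yields
\[
\d\eta_\lambda=\ell_0\circ(F_0-\kappa1_\lambda)(L_v)+\ell_1\circ F_1(L_v),
\]
where $1_\lambda(z)$ is $1$ near $\lambda$ and $0$ near the other eigenvalues of $L_{v_0}$.

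By \eqref{eq:key}, both $F_0-\kappa1_\lambda$ and $F_1$ vanish on the zero set of $\Delta$ near $\{v_0\}\times\operatorname{spec}L_{v_0}$. On this set $\p_z\Delta\neq0$ by \eqref{eq:sturm}, so both functions are analytic multiples of $\Delta$. The lemma follows from $\Delta(L_v)=\mathcal P_v^{-1}\D f$.
\end{proof}

\subsubsection{Adapted coordinates}

The eigenvalues of $L_v$ are elliptic coordinates of the vector $w$, and they become singular where they meet an eigenvalue of $S$. The following coordinates are regular there as well. We write $\mathbf e_1=(1,0,\dots,0)^\T$.

\begin{lemma}\label{lem:coord}
There are analytic coordinates $y=(y^\lambda)_\lambda$ on $T_pX$, centred at $v_0$, with one group for each eigenvalue $\lambda$ of $L_{v_0}$, such that $Y=\p v/\p y$ satisfies
\[
Y^{-1}L_vY=\diag\big(\lambda\,\Id+T_\lambda(y^\lambda)\big).
\]
For the eigenvalue $0$ of Jacobi's system, $T_\lambda=0$. For every other eigenvalue,
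\[
T_\lambda(y)=\begin{cases}
\mathbf e_1y^\T+y\,\mathbf e_1^\T&\text{if $\lambda$ is a zero of $m$,}\\
0&\text{if $\lambda$ is a pole of $m$,}\\
-\sgn(m(\lambda))\,yy^\T&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $s_1<\dots<s_r$ be the distinct eigenvalues of $S$ and $H_i$ the eigenspaces. Let $v_i$ and $w_i$ be the components of $v$ and $w$ in $H_i$. Each $w_i$ is a positive multiple of $v_i$. We have
\begin{equation}\label{eq:weyl}
\frac{\det(z-L_v)}{\det(z-S)}=1+\sum_i\frac{|w_i|^2}{z-s_i}=\frac{B_v(z)}{\prod_i(z-s_i)}
\end{equation}
with $B_v$ monic of degree $r$. Its roots satisfy
\begin{equation}\label{eq:chain}
b_0\le s_1\le b_1\le\dots\le b_{r-1}\le s_r,
\end{equation}
with strict inequalities if no $v_i$ vanishes. Also $B_v(s_i)=c_i|w_i|^2$, where $c_i=\prod_{k\ne i}(s_i-s_k)$. In Jacobi's system $L_vv=0$ and $s_1>0$, so $b_0=0$ is always a simple eigenvalue.

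For a root $\lambda$ of $B_{v_0}$, factor $B_v=B_v^\lambda\hat B_v^\lambda$ analytically, where the monic factor $B_v^\lambda$ carries the roots near $\lambda$. If $\lambda=s_i$, put $\tilde w_i=|c_i/\hat B_v^\lambda(\lambda)|^{1/2}w_i$. Then $B_v^\lambda(\lambda)=\sigma|\tilde w_i|^2$ with a constant sign $\sigma$. For a simple root, \eqref{eq:weyl} gives $\sigma=\sgn m(\lambda)$. For a double root, \eqref{eq:chain} gives $\sigma=-1$.

For the eigenvalue $0$ of Jacobi's system take $y^\lambda=|v|-|v_0|$. By \eqref{eq:chain}, every other eigenvalue falls into one of four cases. We drop the superscript on $y^\lambda$.
\begin{itemize}
\item[(a)] $\lambda$ is a simple root of $B_{v_0}$ and not an eigenvalue of $S$. Define $y\in\R$ by $B_v^\lambda(z)=z-\lambda-2y$.
\item[(b)] $\lambda=s_i$ is a double root. Define $y=(y_1,y')$ by $y'=\tilde w_i$ and
\[
B_v^\lambda(z)=(z-\lambda)^2-2y_1(z-\lambda)-|y'|^2.
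\]
\item[(c)] $\lambda=s_i$ is a simple root. Put $y=\tilde w_i$, so that $B_v^\lambda(z)=z-\lambda+\sigma|y|^2$.
\item[(d)] $\lambda=s_i$ is not a root, so that $v_i\ne0$. Let $y$ be centred coordinates of $v_i/|v_i|$ on the unit sphere of $H_i$.
\end{itemize}
The function $m$ has a zero at $\lambda$ in cases (a) and (b), and a pole in case (d). In each case the number of variables is the multiplicity of $\lambda$, so there are $n$ in total.

The map $v\mapsto y$ has an analytic left inverse. Indeed, $y$ determines $B_v$. If $s_i$ is a root of $B_{v_0}$, we recover $w_i$ from $\tilde w_i$. If not, then $|w_i|^2=B_v(s_i)/c_i>0$, and the direction of $w_i$ is given by (d), or is constant if $\dim H_i=1$. Finally $v=w$ in Neumann's system, and $v=|v|\,S^{-1}w/|S^{-1}w|$ in Jacobi's. Thus $y$ is a coordinate system.

By continuity it suffices to compute $Y^{-1}L_vY$ on the dense set where no $v_i$ vanishes. There the roots $b_j$ and the directions $v_i/|v_i|$ also form a coordinate system, with $|v|$ in place of $b_0$ in Jacobi's system. They satisfy
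\begin{equation}\label{eq:eigen}
\d b_j\circ L_v=b_j\,\d b_j,\qquad \d(v_i/|v_i|)\circ L_v=s_i\,\d(v_i/|v_i|),
\end{equation}
and $\d|v|\circ L_v=0$ in Jacobi's system. The first relation follows from \eqref{eq:trace}. The second holds because $\d(v_i/|v_i|)$ is a multiple of the orthogonal projection onto $H_i\cap v^\perp$, where the symmetric operator $L_v$ acts as $s_i$.

These relations determine $L_v$, so it remains to verify them for the stated matrices. Cases (a) and (d) are immediate. In case (c), the differential of the root $b=\lambda-\sigma|y|^2$ is proportional to $y^\T$, and $y^\T T_\lambda=(b-\lambda)y^\T$. Rows orthogonal to $y$ are annihilated by $T_\lambda$. In case (b), each root $b=\lambda+\beta$ satisfies $\beta^2=2y_1\beta+|y'|^2$. Hence $\d b$ is proportional to the row $(\beta,y'^\T)$, and
\[
(\beta,y'^\T)\begin{pmatrix}2y_1&y'^\T\\y'&0\end{pmatrix}=\beta\,(\beta,y'^\T).
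\]
Rows $(0,u^\T)$ with $u\perp y'$ are annihilated. This proves \eqref{eq:eigen} for the stated matrices.
\end{proof}

\subsubsection{Proof of the classification}

\begin{proof}[Proof of theorem \ref{thm:main}]
We use the coordinates of lemma \ref{lem:coord}. The eigenvalue $0$ of Jacobi's system is not resonant, since $\psi_0=t$. For a non-resonant eigenvalue put $P_\lambda=\frac12|y|^2$ and $\eta_\lambda=0$. For a resonant one take $\eta_\lambda$ from \eqref{eq:eta}, and put
\[
P_\lambda=\tfrac12y_1|y|^2,\qquad P_\lambda=0,\qquad P_\lambda=-\tfrac18\sgn(m(\lambda))|y|^4
\]
in the three cases of the theorem, respectively. In each of these cases
\[
\Hess P_\lambda=T_\lambda+\tfrac12(\tr T_\lambda)\Id .
\]
Since $\eta_\lambda=\zeta_\lambda-\lambda+\frac12\tr T_\lambda$, it follows that
\[
(\lambda-\zeta_\lambda)\Id+T_\lambda=\Hess P_\lambda-\eta_\lambda\Id .
\]

Let $\Gamma(v,z)$ equal $\Delta/(z-\zeta_\lambda)$ near each resonant eigenvalue $\lambda$, and $\Delta$ near each non-resonant one. It is analytic and does not vanish. By lemmas \ref{lem:var} and \ref{lem:coord},
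\begin{equation}\label{eq:Df}
\D_yf=C\,\diag(\Hess P_\lambda-\eta_\lambda\Id),\qquad C=\mathcal P_v\,\Gamma(L_v)\,Y .
\end{equation}
This is the first equation in \eqref{eq:hyp}, and lemma \ref{lem:eta} is the second. The third is \eqref{eq:gen}, with $M=(\D_y\omega)^\T$.

At the origin of normal coordinates the metric is Euclidean to first order. Hence $\mathcal P_{v_0}$ is orthogonal, and $\delta\xi=\nabla_t\delta x(\tau)$ at $v_0$. For $L_{v_0}e=\lambda e$, lemma \ref{lem:var} gives
\[
\D_v\omega(v_0)e=\big(\dot\psi_\lambda(\tau)+c\,\psi_\lambda(\tau)\big)\mathcal P_{v_0}e .
\]
Thus $M(0)C(0)=Y^\T\Lambda Y$, where $\Lambda$ acts on the $\lambda$-eigenspace of $L_{v_0}$ as the scalar
\[
\big(\dot\psi_\lambda(\tau)+c\,\psi_\lambda(\tau)\big)\,\Gamma(v_0,\lambda).
\]
If $\lambda$ is resonant, this scalar is positive by \eqref{eq:sturm}. Otherwise it equals $\dot\psi_\lambda(\tau)\psi_\lambda(\tau)+c\,\psi_\lambda(\tau)^2$, which is positive for large $c$. For such $c$ the matrix $M(0)C(0)$ is positive definite. In particular $\omega$ is a coordinate system.

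By theorem \ref{thm:split}, $g$ is equivalent to $-\sum P_\lambda$. Discard the quadratic summands and rescale the remaining variables.
\end{proof}

\subsection{Obstructions for bifurcations}

Theorem \ref{thm:main} excludes most of the generic singularities, however many coefficients and boundary data are varied.

\begin{corollary}\label{cor:simple}
In the Dirichlet problems for Jacobi's and Neumann's systems, a degenerate solution whose type is a simple singularity has type $A_2$, $A_3$, $D_4^+$ or $E_6$.
\end{corollary}

\begin{corollary}\label{cor:BP}
Assume that $S$ has distinct eigenvalues at $p$. On the ellipsoid this means that the principal curvatures at $p$ are distinct. Then every solution of \eqref{eq:bvp} is isolated and has type
\begin{equation}\label{eq:BP}
y_1^3+\dots+y_k^3\pm y_{k+1}^4\pm\dots\pm y_{k+l}^4,
\end{equation}
with $k+l\le n-1$ in Jacobi's system and $k+l\le n$ in Neumann's. It splits into at most $2^k3^l$ solutions under small changes of $A$, $p$, $q$ and $\tau$.
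\end{corollary}

\begin{proof}[Proof of corollaries \ref{cor:simple} and \ref{cor:BP}]
The identity
\[
2y_1(y_1^2+y_2^2)=(y_1+y_2/\sqrt3)^3+(y_1-y_2/\sqrt3)^3
\]
shows that $y_1|y|^2$ in two variables is a sum of two cubes. A simple singularity has finite Milnor number and corank at most two, and in corank two its cubic part is non-zero \cite[\S15]{AGV}. Among the germs of theorem \ref{thm:main} this leaves $y_1^3$, $\pm y_1^4$, $y_1^3+y_2^3$ and $y_1^3\pm y_2^4$.

If all $H_i$ are lines, then case (d) in lemma \ref{lem:coord} does not occur. Cases (a) and (c) have one variable, and case (b) has two. This gives \eqref{eq:BP}, whose Milnor number is $2^k3^l$.
\end{proof}

\subsection{Effects of a single resonance}

From now on we consider Jacobi's system. When only one eigenvalue is resonant, we can describe the whole local bifurcation diagram.

\begin{prop}\label{prop:versal}
Assume that the principal curvatures at $p$ are distinct and that exactly one eigenvalue $\lambda$ of $L_{v_0}$ is resonant. Then moving the end point $q$ gives a versal unfolding of $A_2$, $A_3$ or $D_4^+$.
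\end{prop}

\begin{proof}
The multiplicity $d$ of $\lambda$ is one or two, and the type is one of the three listed. Work in the coordinates $\omega$, and let $J$ be the Jacobian ideal of $g$. Up to additive constants, the unfolding $g+q'\cdot\omega$ is versal if and only if the affine functions span $\mathcal O/J$ \cite[\S8]{AGV}. Suppose that they do not.

In all three cases $\m^3\subset J$. So there is a symmetric matrix $Z\ne0$ with $\tr(Z\Hess u(0))=0$ for all $u\in J$. Taking $u=\omega_i\p_kg$ shows that $Z$ has its image in the kernel of $\Hess g(0)$. Taking $u=\p_kg$ then shows that the intrinsic derivative of $\Hess g$ at $0$ has rank less than $d(d+1)/2$. Here the intrinsic derivative is the derivative followed by restriction to the kernel and projection to the cokernel.

This rank is unchanged by coordinate changes and by multiplication with invertible matrix functions. Since $\Hess g=-\D_\omega f$, equation \eqref{eq:Df} shows that it is the rank of the derivative of $\Hess P_\lambda-\eta_\lambda\Id$.

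Now $y^\lambda$ and $L_v$ are constant on rays. On the other hand $\Delta(sv_0,\lambda)=\psi_\lambda(s\tau)/s$ has a simple zero at $s=1$. Thus $\eta_\lambda$ has non-zero radial derivative, and $\d\eta_\lambda$ is independent of $\d y^\lambda$. For $d=1$ the rank is therefore one. For $d=2$ the matrix entries are $3y_1-\eta_\lambda$, $y_2$ and $y_1-\eta_\lambda$, so the rank is three. This is a contradiction.
\end{proof}

\begin{remark}
By Sturm's comparison theorem, only the largest eigenvalue is resonant at a first conjugate point. Proposition \ref{prop:versal} thus recovers the singularities found on ellipsoids in \cite{IK3}. On a surface there is only one non-zero eigenvalue. This explains why only folds and cusps are seen in \cite{IK1,Sinclair}.
\end{remark}

\subsection{Effects of multiple resonance}

We now show that every germ allowed by corollary \ref{cor:BP} occurs, with no tuning of the axes. Let $n\ge2$ and $A=\diag(a_0,\dots,a_n)$ with $0<a_0<\dots<a_n$. As in \cite{IK3}, a point is called \emph{general} if none of its coordinates vanishes.

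\begin{theorem}[occurrence of exotic singularities]\label{thm:real}
The following holds on every ellipsoid with distinct axes.
\begin{itemize}
\item[(i)] Each germ \eqref{eq:BP} with $k+l\le n-1$, with any choice of signs, is the type of a geodesic whose initial point has distinct principal curvatures.
\item[(ii)] For each general point $p$ there are infinitely many $v\in T_pX$ of type
\[
y_1^4+y_2^3+\dots+y_{n-1}^3 .
\]
\end{itemize}
\end{theorem}

For the proof we consider geodesics of unit speed. Let $s_1(t)\le\dots\le s_n(t)$ be the eigenvalues of $S(t)$, and let $b_1\le\dots\le b_{n-1}$ be the non-zero eigenvalues of $L$, which are constant. Put $b_0=0$ and $b_n=\infty$. By the interlacing of eigenvalues,
\[
s_i(t)\in I_i=[\max(a_{i-1},b_{i-1}),\ \min(a_i,b_i)].
\]
No $a_l$ or $b_j$ lies in the interior of $I_i$.

Define the phase $\Theta(t,z)$ by $\psi_z=\rho\sin\Theta$ and $\dot\psi_z=\rho\cos\Theta$, with $\rho>0$ and $\Theta(0,z)=0$. Equations \eqref{eq:SL} and \eqref{eq:green} give
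\begin{equation}\label{eq:pruefer}
\p_t\Theta=\cos^2\Theta+z\nu\sin^2\Theta,\qquad \p_z\Theta=\rho^{-2}\int_0^t\nu\psi_z^2 .
\end{equation}
For $z\in[a_0,a_n]$ the derivative $\p_t\Theta$ lies between two positive constants that depend only on $A$. In particular every solution of \eqref{eq:SL} has infinitely many zeros. On the segment of length $t$, the eigenvalue $b_j$ is resonant if and only if $\Theta(t,b_j)\in\pi\Z$.

The next lemma says that the intervals $I_i$ behave like the spectral gaps of a periodic operator, and the intervals between them like the bands.

\begin{lemma}\label{lem:phase}
\leavevmode
\begin{itemize}
\item[(a)] If $z,z'\in I_i$, then $|\Theta(t,z)-\Theta(t,z')|\le3\pi$ for all $t\geq0$.
\item[(b)] Fix $\varepsilon>0$. Then $|\Theta(t,b_j)-\Theta(t,a_j)|\to\infty$ as $t\to\infty$, uniformly over the geodesics with $|b_j-a_j|=\varepsilon$.
\end{itemize}
\end{lemma}

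\begin{proof}
Let $N=Ax$. For $z\notin\{a_0,\dots,a_n\}$ put
\begin{equation}\label{eq:U}
U(t,z)=\sum_l\frac{N_l^2}{z-a_l}=|N|^2\,\frac{\det(z-S(t))}{\det(z-A)},
\end{equation}
where the second equality is Cramer's rule. Each $N_l$ solves \eqref{eq:SL} with parameter $a_l$, so $(\mathcal D_0+z\mathcal D)N_l^2=(z-a_l)\mathcal DN_l^2$. By \eqref{eq:gamma},
\[
(\mathcal D_0+z\mathcal D)U=\mathcal D|N|^2=0 .
\]
Hence $U(\cdot,z)$ is a quadratic form in $\chi_z$ and $\psi_z$. Its coefficients are independent of $t$, and they are continuous in $z$ and in the initial data of the geodesic.

(a) By continuity we may assume that the numbers $a_l$ and $b_j$ are all distinct, which holds for a dense set of geodesics, and that $z,z'$ are interior points. The intervals $I_i$ are then disjoint.

At a zero of $N_l$, the number $a_l$ is an eigenvalue of $S(t)$. If $V$ is a parallel eigenvector of $L$ for $b_j$, then $b_j$ is an eigenvalue of $S(t)$ at a zero of $\phi_V$. Both functions have zeros, so $s_i(t)$ attains both ends of $I_i$.

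If $e$ is a unit eigenvector of $S(t)$ for $s_i(t)$, then differentiating $s_i=\langle Ae,e\rangle$ gives
\[
\dot s_i=-2\langle A\dot x,e\rangle\langle Ae,N\rangle/|N|^2 .
\]
If the first factor vanishes, $s_i$ is an eigenvalue of $L$. If the second vanishes, it is an eigenvalue of $A$. So $s_i$ has no critical value in the interior of $I_i$. Let $n(z)$ be the number of times in $[0,t]$ at which $s_i=z$. Apart from at most two incomplete passages, $s_i$ runs monotonically from one end of $I_i$ to the other. Thus $|n(z)-n(z')|\le2$.

By \eqref{eq:U}, $U(\cdot,z)$ changes sign. It is therefore the product of two independent solutions of \eqref{eq:SL}, and $n(z)$ counts their zeros. By Sturm's separation theorem, each has $\lfloor\Theta/\pi\rfloor$ or $\lfloor\Theta/\pi\rfloor+1$ zeros in $[0,t]$. Hence $|n(z)-2\Theta(t,z)/\pi|\le2$. The same holds for $z'$, and (a) follows.

(b) Let $z$ lie in the closed middle third of the interval between $a_j$ and $b_j$. Then $z$ lies in no $I_i$, so $U(\cdot,z)$ has no zeros. Since every solution of \eqref{eq:SL} has zeros, the quadratic form has no real linear factor and is definite.

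The initial data and $z$ range over a compact set, and $U$ is uniformly bounded. So $\chi_z$ and $\psi_z$ are bounded, uniformly in $t$ and in these parameters. By \eqref{eq:SL} their second derivatives are uniformly bounded too, and hence so are their first derivatives. As their Wronskian is $1$, the amplitude $\rho$ lies between two positive constants.

Now \eqref{eq:pruefer} shows that $\p_z\Theta$ is at least a positive constant times $\int_0^t\sin^2\Theta$, which tends to infinity uniformly. Integrate over the middle third, and use $\p_z\Theta\ge0$ on the rest of the interval.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:real}]
We first note that the spectra can be prescribed. Let $s_1<\dots<s_n$ and $b_1,\dots,b_{n-1}$ satisfy
\begin{equation}\label{eq:inter}
a_{i-1}\le s_i\le a_i,\qquad s_j\le b_j\le s_{j+1}.
\end{equation}
Then the rational functions $\prod(z-s_i)/\prod(z-a_l)$ and $z\prod(z-b_j)/\prod(z-s_i)$ have non-negative residues. By \eqref{eq:U} and \eqref{eq:weyl}, their square roots define a unit normal, hence a point $p$, and a vector $w\in T_pX$. Setting $z=0$ in \eqref{eq:weyl} gives $\langle S^{-1}w,w\rangle=1$. So the geodesic in the direction $S^{-1}w$ has this $w$, and it has the prescribed spectra. If the data vary continuously over a cube, the geodesic can be chosen continuously, because the eigenvalues $s_i$ are simple.

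Fix a general point $p^*$ with eigenvalues $s_i^*$. By \eqref{eq:U}, $a_{i-1}<s_i^*<a_i$. Choose $\varepsilon>0$ smaller than all $|s_i^*-a_l|$.

(i) Assign the terms of \eqref{eq:BP} to distinct indices $j\in\{1,\dots,n-1\}$, so that the negative fourth powers receive the indices $1,\dots,j_0$. Here $j_0=0$ is allowed. Let $b=(b_1,\dots,b_{n-1})$ range over the cube
\[
a_j-\varepsilon\le b_j\le a_j\quad(j\le j_0),\qquad a_j\le b_j\le a_j+\varepsilon\quad(j>j_0).
\]
Put $s_j=b_j$ for $j\le j_0$. Put $s_{j+1}=b_j$ if $j$ belongs to a positive fourth power. Put $s_i=s_i^*$ for all remaining $i$. These numbers are distinct and satisfy \eqref{eq:inter}, so they define a continuous family of geodesics.

Let $z_*=s^*_{j_0+1}$, and let $\Theta_*$ be a large multiple of $\pi$. Define a length $t=t(b)$ by $\Theta(t,z_*)=\Theta_*$. It is continuous in $b$ and tends to infinity uniformly with $\Theta_*$. In the list
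\[
b_1<\dots<b_{j_0}<z_*<b_{j_0+1}<\dots<b_{n-1}
\]
let $b_j'$ be the neighbour of $b_j$ on the side of $z_*$, and put
\[
G_j(b)=\big|\Theta(t(b),b_j)-\Theta(t(b),b_j')\big|.
\]
The number $a_j$ lies between $b_j$ and $b_j'$. Moreover $a_j$ and $b_j'$ lie in a common interval, namely $I_{j+1}$ for $j\le j_0$ and $I_j$ for $j>j_0$. By lemma \ref{lem:phase}(a), $G_j\le3\pi$ on the face $b_j=a_j$. By lemma \ref{lem:phase}(b) and the monotonicity of $\Theta$ in $z$, we have $G_j\ge5\pi$ on the opposite face once $\Theta_*$ is large.

The Poincar\'e--Miranda theorem \cite{Kulpa} states that a continuous map from a cube in $\R^{n-1}$ to $\R^{n-1}$ has a zero if, for each $j$, its $j$th component is non-positive on one face of the $j$th pair and non-negative on the other. Hence $(G_j)_j$ takes every value in $[4\pi,5\pi]^{n-1}$. Starting from $z_*$ and moving outwards, we can therefore prescribe all phases $\Theta(t,b_j)$ modulo $\pi$. We make $b_j$ resonant exactly for the assigned indices.

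At the point obtained, $b_j\ne a_j$ because $G_j>3\pi$. All eigenvalues of $L$ are simple, and
\[
m(z)=z\prod_j(z-b_j)\Big/\prod_i(z-s_i).
\]
If $j$ belongs to a cube, then $s_j<b_j<s_{j+1}$ and $m(b_j)=0$. Counting negative factors gives $m(b_j)<0$ if $b_j=s_j$, and $m(b_j)>0$ if $b_j=s_{j+1}$. By theorem \ref{thm:main}, the segment of length $t$, traversed in time $\tau$, has the required type.

(ii) Take $p^*=p$ and keep this point fixed. Put $b_1=z_*=s_2^*$, and let $b_j\in[a_j,a_j+\varepsilon]$ for $j\ge2$. Then $b_1$ is resonant by the definition of $t(b)$, and $m(b_1)>0$. This settles the case $n=2$. For $n\geq3$ we have $I_2=[b_1,a_2]$, so the argument of (i) applies to $G_2,\dots,G_{n-1}$ with $b_j'=b_{j-1}$. It makes $b_2,\dots,b_{n-1}$ resonant zeros of $m$. We obtain a solution for every large $\Theta_*\in\pi\Z$, and the lengths tend to infinity.
\end{proof}

\section{Conclusion}

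For the systems of Jacobi and Neumann, the singularity at any solution of the Dirichlet problem is determined by the resonant eigenvalues of $L$, their multiplicities and the rational function $m$. Integrability acts on the bifurcations in three ways.
\begin{itemize}
\item It fixes the relative velocity of an eigenvalue of $L$ and a Dirichlet eigenvalue where they meet. This excludes swallowtails and all higher $A$-series singularities.
\item It decouples different resonances. This excludes $D_4^-$ and fixes the moduli of the singularities that remain.
\item On an ellipsoid with distinct axes, it allows all $n-1$ transverse modes to resonate together. The Milnor numbers then reach $3^{n-1}$, and $3\cdot2^{n-2}$ from every general initial point.
\end{itemize}

When several eigenvalues are resonant we have determined the singularity, but not its unfolding by the end point, which need not be versal. The shape of the caustic near these points remains to be described. It would also be of interest to know which other separable systems satisfy an identity of the form \eqref{eq:dQ}.

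\end{document}
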